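\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{mathrsfs,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\Sm}{\mathscr{C}^\infty}
\newcommand{\Sw}{\mathscr{S}}
\newcommand{\Lt}{\widetilde{\Lambda}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ct}{\widetilde{\mathcal{C}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

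\begin{document}

\title[Global parametrization of $\SG$-Lagrangians]{Global parametrization of\\ $\SG$-Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coriasco and Schulz proved that an $\SG$-Lagrangian in the boundary of $\BB^d\times\BB^d$ is parametrized, near each of its points, by a non-degenerate classical phase function. We show that the whole Lagrangian, whatever its topology, is the set of stationary points of a single classical phase function on $\RR^d\times\RR^s$, whose oscillatory integrals are exactly the associated Lagrangian distributions, up to Schwartz functions. The phase function can be taken real with $s=d+1$, or non-degenerate with non-negative imaginary part and $s=d$. Both numbers are optimal in every dimension. In general no value of $s$ allows it to be both real and non-degenerate.
\end{abstract}

\maketitle
\tableofcontents

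\section{Introduction}

A Lagrangian distribution in the sense of H\"ormander \cite{Ho} is assembled from oscillatory integrals
\[
I_\varphi(a)=\int e^{i\varphi(x,\theta)}a(x,\theta)\,d\theta,
\]
whose real, non-degenerate phase functions describe small pieces
\[
\Lambda_\varphi=\{(x,\nabla_x\varphi(x,\theta))\colon\nabla_\theta\varphi(x,\theta)=0\}
\]
of a conic Lagrangian $\Lambda$. It is an old question whether one phase function can describe all of $\Lambda$.

For real non-degenerate phase functions there are topological obstructions, beginning with the Maslov class, see Lees \cite{Lees}. Giroux \cite{Gi} and Latour \cite{Lat} proved that a closed Legendrian in a $1$-jet space has a generating function, defined near its critical set, exactly when its stable Gauss map is null-homotopic. Generating functions which are defined on entire fibres and controlled at infinity obey further restrictions. Courte and Shende \cite{CoSh} have recently classified them by means of sheaves of spectra. Complex phase functions, for which we refer to Melin and Sj\"ostrand \cite{MS}, are more flexible. Laptev, Safarov and Vassiliev \cite{LSV} used them to write a Fourier integral operator associated with a homogeneous canonical transformation as a single oscillatory integral, see also \cite{CLV}.

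On $\RR^d$, the $\SG$-calculus of Parenti \cite{Pa} and Cordes \cite{Cordes} also keeps track of the behaviour as $|x|\to\infty$. Coriasco and Schulz studied tempered oscillatory integrals in this setting in \cite{CS13}, and introduced the corresponding \emph{$\SG$-Lagrangians} in \cite{CS}. Such a Lagrangian $\Lt$ lies in the boundary of the compactification $\BB^d\times\BB^d$ of $T^*\RR^d$. It has one piece of H\"ormander's type and one of the Legendrian type considered by Melrose and Zworski \cite{MZ}, and the two meet in the corner. The parametrization theorem \cite[Theorem 4.1]{CS} provides a real, non-degenerate, classical $\SG$-phase function near any given point of $\Lt$. Coriasco, Doll and Schulz \cite{CDS} extended it to asymptotically Euclidean manifolds and developed the symbol calculus of the resulting Lagrangian distributions. The parametrizations in both papers are local.

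Here we prove global versions of this theorem, with no additional hypothesis on $\Lt$. By Theorem \ref{thm:real}, every $\SG$-Lagrangian equals $\Lt_\Phi$ for one \emph{real} phase function
\[
\Phi\in\SG^{1,1}_\cl(\RR^d\times\RR^{d+1}),
\]
and the integrals $I_\Phi(a)$ are precisely the Lagrangian distributions associated with $\Lt$, order by order. If the projection of the Lagrangian to the $x$-space has corank at most $k$, where $2\le k\le d$, then $k+1$ phase variables suffice. The function $\Phi$ is degenerate. By Theorem \ref{thm:complex}, there is also a \emph{non-degenerate} phase function $\varphi\in\SG^{1,1}_\cl(\RR^d\times\RR^d)$ with $\im\varphi\ge0$, whose critical set is $\Lt$ itself and which yields the same distributions modulo $\Sw(\RR^d)$. It can be chosen real near any finite set of points, so that the local theorem of \cite{CS} is a special case.

Theorem \ref{thm:sharp} shows that the numbers $d+1$, $k+1$ and $d$ cannot be lowered. It also gives, in every dimension, an $\SG$-Lagrangian with no global phase function that is both real and non-degenerate. We do not characterize the Lagrangians for which such a function exists.

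Several of our tools are borrowed. The use of a quadratic imaginary part to secure non-degeneracy comes from \cite{LSV}, which is the closest predecessor of Theorem \ref{thm:complex}. We compare phase functions by a version of Moser's path method. The removal of unwanted critical points by an auxiliary variable is related to the doubling construction of \cite{ACGK}, and the counterexamples rest on Morse theory for sublevel sets, as is customary for generating functions. The estimate which makes the range of the real phase function exact is Lemma \ref{lem:flat}. We know of no earlier form of Theorem \ref{thm:real}, even for ordinary conic Lagrangians.

Section \ref{sec:prel} fixes the notation for symbols, Lagrangians and oscillatory integrals. In Subsection \ref{subs:pencil} we construct a one-parameter family of phase functions with a prescribed critical set. In Subsection \ref{subs:change} we show how to pass from one phase function to another, and Subsection \ref{subs:flat} contains the estimate just mentioned. The main theorems are stated and proved in Section \ref{sec:main}. The Appendix collects the Morse theory needed for the counterexamples.

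\section{Preliminary definitions and notation}\label{sec:prel}

\subsection{Classical $\SG$-symbols}

We refer to \cite[Section 2]{CS} for the calculus. Throughout, $d,s\ge1$. We realize the radial compactification $\BB^s$ of $\RR^s$ as a closed hemisphere, through $\theta\mapsto(1,\theta)/\jap\theta$. In this model one sees that invertible affine maps of $\RR^s$ extend to diffeomorphisms of $\BB^s$. Likewise,
\begin{equation}\label{eq:chart}
(\theta,\eta)\mapsto(\theta,v),\qquad v=\eta/\jap\theta,
\end{equation}
extends to a diffeomorphism onto $\BB^s\times\RR^n$ from $\BB^{s+n}$ with the points at infinity of $\{0\}\times\RR^n$ removed. Here $\jap{(\theta,\eta)}=\jap\theta\jap v$.

On the manifold with corners $X_s=\BB^d\times\BB^s$ we set
\[
\rho_e=\jap x^{-1},\quad\rho_\psi=\jap\theta^{-1},\quad\mu=\jap x\jap\theta,\quad D=(\jap x\nabla_x,\jap\theta\nabla_\theta).
\]
The functions $\rho_e,\rho_\psi$ define the two boundary faces. The components of $D$ generate the smooth vector fields tangent to the boundary. For $m=(m_e,m_\psi)\in\RR^2$, the class $\SG^m(\RR^d\times\RR^s)$ consists of the smooth functions which are $O(\jap x^{m_e}\jap\theta^{m_\psi})$ after any product of such vector fields has been applied. The classical symbols are
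\[
\SG^m_\cl(\RR^d\times\RR^s)=\jap x^{m_e}\jap\theta^{m_\psi}\Sm(X_s).
\]
Both notions are local on $X_s$, and supports are always taken in $X_s$.

The three strata of $\partial X_s$ are the quotients, under dilations in $x$, in $\theta$, or in both, of
\[
\B^e=(\RR^d\setminus0)\times\RR^s,\quad\B^\psi=\RR^d\times(\RR^s\setminus0),\quad\B^{\psi e}=(\RR^d\setminus0)\times(\RR^s\setminus0).
\]
Thus a subset $\Ct\subset\partial X_s$ amounts to three conic sets $\Cc^\bullet\subset\B^\bullet$, $\bullet\in\{e,\psi,\psi e\}$. A classical symbol $a$ has homogeneous principal symbols $a^\bullet\in\Sm(\B^\bullet)$. The maps $a\mapsto a^\bullet$ are multiplicative and commute with $\nabla_x$ and $\nabla_\theta$. For $a\in\Sm(X_s)$, the function $a^\bullet$ is the pull-back of the restriction of $a$ to the corresponding stratum.

\subsection{$\SG$-Lagrangians}

We call $\Ct\subset\partial X_s$ \emph{neat} if near each $p\in\Ct$ there are \emph{adapted coordinates} $(z,w)$ on $X_s$, with $z=(\rho_e,\rho_\psi,y)$ and $w\in\RR^s$, in which
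\[
\Ct=\{w=0\}\cap\partial X_s.
\]
Here $\rho_e$ or $\rho_\psi$ is omitted from $z$ if it does not vanish at $p$. Each $\Cc^\bullet$ is then a $d$-dimensional manifold, locally given by $w^\bullet=0$.

If a smooth function $g$ vanishes on $\Ct$, then $g(z,0)$ is divisible by $\rho_e\rho_\psi=\mu^{-1}$. Taylor's formula in $w$ therefore gives, near $p$ and with smooth coefficients,
\begin{equation}\label{eq:div1}
g=\sum g_jw_j+\mu^{-1}g_0.
\end{equation}
If the derivatives $\partial_{w_j}g$ also vanish on $\Ct$, we obtain in the same way
\begin{equation}\label{eq:div2}
g=\sum g_{jl}w_jw_l+\mu^{-1}g_0.
\end{equation}

\begin{defn}\label{def:lagr}
An \emph{$\SG$-Lagrangian} is a compact neat subset $\Lt\subset\partial X_d$ such that $\xi\cdot dx$ vanishes on $\Lambda^\psi$ and $\Lambda^{\psi e}$, and $x\cdot d\xi$ vanishes on $\Lambda^e$ and $\Lambda^{\psi e}$. Its \emph{corank} $k\le d$ is the largest dimension of the kernel of $dx$ on a tangent space of one of the $\Lambda^\bullet$.
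\end{defn}

\begin{rem}\label{rem:def}
This includes the Lagrangians of \cite{CS}. Those consist of a $(d-1)$-dimensional submanifold of each closed face, the two meeting the corner transversally along their common boundary. Near a corner point we can write this boundary as $\{w=0\}$, and the two pieces as graphs $w=W^e(\rho_\psi,y)$ and $w=W^\psi(\rho_e,y)$, with $W^e(0,y)=W^\psi(0,y)=0$. Replacing $w$ by $w-W^e-W^\psi$ gives adapted coordinates.

Two further conditions are imposed in \cite{CS}. The first,
\begin{equation}\label{eq:conormal}
x\cdot\xi=0\quad\text{on }\Lambda^{\psi e},
\end{equation}
follows by evaluating $\xi\cdot dx$ on the tangent vector $x\cdot\nabla_x$. The second is that $\Lambda^e$ avoids $\{\xi=0\}$. We shall not need it.
\end{rem}

\subsection{Phase functions and oscillatory integrals}

\begin{defn}
A \emph{phase function} on an open set $V\subset X_s$ is a function $\varphi\in\mu\,\Sm(V)$ such that $\im\varphi\ge0$ and $d\varphi^\psi$, $d\varphi^{\psi e}$ have no zeros. Its \emph{critical set} $\Ct_\varphi$ and its \emph{set of stationary points} $\Lt_\varphi$ are given by
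\[
\Cc^\bullet_\varphi=\{\nabla_\theta\varphi^\bullet=0,\ \im\varphi^\bullet=0\},\quad
\lambda^\bullet_\varphi=(x,\nabla_x\varphi^\bullet),\quad
\Lambda^\bullet_\varphi=\lambda_\varphi^\bullet(\Cc^\bullet_\varphi).
\]
It is \emph{non-degenerate} at a critical point if the $s$ differentials $d\,\partial_{\theta_j}\varphi^\bullet$ are linearly independent over $\CC$ there.

We call $\varphi$ a \emph{local parametrization} of $\Lt$ if $\Ct_\varphi$ is neat, $\varphi$ is non-degenerate on it, and each $\lambda^\bullet_\varphi$ maps $\Cc^\bullet_\varphi$ diffeomorphically onto an open subset of $\Lambda^\bullet$. The parametrization is \emph{global} if $V=X_s$ and $\Lt_\varphi=\Lt$.
\end{defn}

The vector $\nabla_x\varphi^\bullet$ is real on $\Cc^\bullet_\varphi$, since $\im\varphi^\bullet$ is minimal there. Euler's identity gives
\begin{equation}\label{eq:euler}
\varphi^e=x\cdot\nabla_x\varphi^e,\qquad\varphi^\bullet=\theta\cdot\nabla_\theta\varphi^\bullet\quad(\bullet=\psi,\psi e).
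\end{equation}
In \cite{CS}, phase functions are real and \emph{admissible}, which means that $d\varphi^e$ has no zeros either. For these, the sets above are those of \cite[Section 3]{CS}. By \eqref{eq:euler}, admissibility is equivalent to $\Lambda^e_\varphi\cap\{\xi=0\}=\emptyset$. Hence the phase functions in our theorems are admissible whenever $\Lt$ is an $\SG$-Lagrangian in the sense of \cite{CS}.

For $a\in\SG^m$ supported in $V$, and $\chi\in\Sm_c(\RR^s)$ equal to $1$ near $0$, we set
\[
I_\varphi(a)=\lim_{\eps\to0}\int e^{i\varphi(x,\theta)}\chi(\eps\theta)a(x,\theta)\,d\theta\quad\text{in }\Sw'(\RR^d).
\]
The limit exists as in the real case \cite{CS13}. Indeed, $|e^{i\varphi}|\le1$, and $|D\varphi|\ge c\mu$ on $\supp a$ for large $\theta$. There the operator $-i|D\varphi|^{-2}\overline{D\varphi}\cdot D$ fixes $e^{i\varphi}$, and its transpose lowers orders by $(1,1)$. This regularization also justifies integration by parts and differentiation in parameters. Moreover,
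\begin{equation}\label{eq:nonstat}
\supp a\cap\Ct_\varphi=\emptyset\quad\Longrightarrow\quad I_\varphi(a)\in\Sw(\RR^d).
\end{equation}
To see this, note that near each boundary point of $\supp a$ either $\im\varphi\ge c\mu$ or $|\nabla_\theta\varphi|\ge c\jap x$. In the first case the integrand is a Schwartz function there. In the second, each integration by parts in $\theta$ lowers the order by $(1,1)$.

\begin{defn}
For $m\in\RR^2$ put
\[
m(s)=\Big(m_e-\frac d4+\frac s2,\ m_\psi+\frac d4-\frac s2\Big).
\]
The space $I^m(\Lt)$ of \emph{Lagrangian distributions} consists of the sums of a Schwartz function and finitely many integrals $I_\phi(b)$. Here $\phi$ is a real local parametrization of $\Lt$ with any number $s$ of phase variables, and $b\in\SG^{m(s)}$ is supported in its domain. Classical amplitudes $b$ define the subspace $I^m_\cl(\Lt)$, cf.\ \cite{CDS}.
\end{defn}

\section{Phase functions associated with an $\SG$-Lagrangian}

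In this section $\Lt$ is a fixed $\SG$-Lagrangian.

\subsection{Phase functions with prescribed critical set}\label{subs:pencil}

\begin{defn}
A \emph{lift} of $\Lt$ to $X_s$ is a compact neat set $\Ct\subset\partial X_s$, together with an $\RR^d$-valued symbol $\Xi\in\SG^{0,1}_\cl$, such that each map $(x,\Xi^\bullet)\colon\Cc^\bullet\to\Lambda^\bullet$ is a diffeomorphism.
\end{defn}

There is always the \emph{tautological lift}, with $s=d$, $\Ct=\Lt$ and $\Xi=\theta$. Given a lift, we look for symbols $\varphi$ satisfying
\begin{equation}\label{eq:jet}
\nabla_x\varphi^\bullet=\Xi^\bullet,\quad\nabla_\theta\varphi^\bullet=0\quad\text{on }\Cc^\bullet,\qquad\bullet\in\{e,\psi,\psi e\}.
\end{equation}

\begin{lem}\label{lem:jet}
For every lift, \eqref{eq:jet} has a real solution $\varphi_0\in\SG^{1,1}_\cl(\RR^d\times\RR^s)$.
\end{lem}

\begin{proof}
By \eqref{eq:euler}, the principal symbols of two local solutions have the same values on $\Cc^\bullet$. Local solutions can therefore be glued by smooth cut-off functions whose sum is $1$ near $\Ct$. So it suffices to work in adapted coordinates at a point of $\Ct$.

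We first find a real classical symbol $S$ of order $(1,1)$ with $S^e=x\cdot\Xi^e$ on $\Cc^e$, and with $S^\psi=0$ and $S^{\psi e}=0$. Away from the corner we take $S=x\cdot\Xi$ or $S=0$, according to the face. At a corner point we write $x\cdot\Xi=\mu\,g(\rho_e,\rho_\psi,y,w)$. Then $g(0,0,y,0)=0$ by \eqref{eq:conormal}, and we take $S=\mu\,g(0,\rho_\psi,y,0)$.

The pull-back of $\Xi^\bullet\cdot dx-dS^\bullet$ to $\Cc^\bullet$ corresponds to the form $-x\cdot d\xi$ on $\Lambda^e$, and to $\xi\cdot dx$ on $\Lambda^\psi$ and $\Lambda^{\psi e}$. Hence it is zero. The vector fields $\partial_{w_j}$ are tangent to $\partial X_s$, so they preserve classical symbols and their orders. We may thus put
\[
c_j=\Xi\cdot\partial_{w_j}x-\partial_{w_j}S\in\mu\,\Sm,\qquad\varphi_0=S+\sum c_jw_j.
\]
Since $\varphi_0^\bullet=S^\bullet$ on $\Cc^\bullet$, the form $\Xi^\bullet\cdot dx-d\varphi_0^\bullet$ annihilates $T\Cc^\bullet$. Furthermore,
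\[
(\Xi\cdot dx-d\varphi_0)(\partial_{w_j})=-\sum_lw_l\,\partial_{w_j}c_l.
\]
Write $\partial_{w_j}$ in terms of $\nabla_x,\nabla_\theta$, and replace the coefficients by their principal symbols. This gives vector fields $Y_j$ on $\B^\bullet$ with $Y_jw_l^\bullet=\delta_{jl}$, which span a complement of $T\Cc^\bullet$. By the last formula, $\Xi^\bullet\cdot dx-d\varphi^\bullet_0$ annihilates them on $\Cc^\bullet$ as well. This proves \eqref{eq:jet}.
\end{proof}

\begin{lem}\label{lem:nondeg}
Let $\Ct$ be neat, and let $\varphi\in\mu\,\Sm$ satisfy \eqref{eq:jet} near $p\in\Ct$, where $(x,\Xi^\bullet)$ is an immersion of $\Cc^\bullet$.
\begin{enumerate}
\item Near $p$ we have, with a smooth $s\times s$ matrix $M$ and a smooth vector $g_0$,
\begin{equation}\label{eq:M}
\jap x^{-1}\nabla_\theta\varphi=Mw+\mu^{-1}g_0.
\end{equation}
The function $\varphi$ is non-degenerate at $p$ if and only if $M(p)$ is invertible. In that case, near $p$, each $\nabla_\theta\varphi^\bullet$ vanishes only on $\Cc^\bullet$.
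\item If the Hessian of $\im\varphi^\bullet$ at a representative of $p$ is positive semidefinite with kernel $T\Cc^\bullet$, then $\varphi$ is non-degenerate at $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Formula \eqref{eq:M} is an instance of \eqref{eq:div1}. The rest of (1) follows because $\mu^{-1}$ vanishes on $\partial X_s$.

For (2), let $H$ be the Hessian of $\varphi^\bullet$ in $(x,\theta)$. Non-degeneracy means that $H$ is injective on $\{0\}\times\CC^s$. Suppose that $v$ lies in this space and $Hv=0$. Then $\bar v\cdot(\im H)v=\im(\bar v\cdot Hv)=0$, so $v\in T\Cc^\bullet\otimes\CC$. Differentiating \eqref{eq:jet} along $\Cc^\bullet$, we find $Hv=(d\Xi^\bullet(v),0)$. Hence both $dx(v)$ and $d\Xi^\bullet(v)$ vanish, and so $v=0$.
\end{proof}

Given a lift, cover $\Ct$ by finitely many adapted charts $(z^\nu,w^\nu)$. Choose smooth functions $\chi_\nu\ge0$ supported in them, with $\sum\chi_\nu\le1$ everywhere and $\sum\chi_\nu=1$ near $\Ct$. Set
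\begin{equation}\label{eq:pencil}
q=\mu\Big(1-\sum\chi_\nu+\sum\chi_\nu|w^\nu|^2\Big),\qquad\varphi_\zeta=\varphi_0+\zeta q\quad(\zeta\in\CC).
\end{equation}
Then $q\ge0$, the zero set of $q^\bullet$ is $\Cc^\bullet$, and the Hessian of $q^\bullet$ there has kernel $T\Cc^\bullet$.

\begin{prop}\label{prop:pencil}
If $\im\zeta>0$, then $\varphi_\zeta$ is a global parametrization of $\Lt$ with critical set $\Ct$. For each $p\in\Ct$, and all real $\zeta$ with at most $s$ exceptions, $\varphi_\zeta$ is a real local parametrization near $p$, with critical set $\Ct$ there.
\end{prop}

\begin{proof}
Every $\varphi_\zeta$ satisfies \eqref{eq:jet}. If $\im\zeta>0$, then $\im\varphi^\bullet_\zeta$ vanishes only on $\Cc^\bullet$, which is therefore the critical set. By \eqref{eq:euler}, a zero of $d\varphi_\zeta^\bullet$ would lie on $\Cc^\bullet$. There are none for $\bullet=\psi,\psi e$, since then $\Xi^\bullet\ne0$ on $\Cc^\bullet$. Non-degeneracy follows from Lemma \ref{lem:nondeg}(2).

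In particular, at a representative of $p$, some $s\times s$ minor of the Jacobian of $\nabla_\theta\varphi^\bullet_\zeta$ is non-zero for $\zeta=i$. This minor is a polynomial of degree at most $s$ in $\zeta$. For real $\zeta$ other than its roots, Lemma \ref{lem:nondeg}(1) gives the second assertion.
\end{proof}

Next we lower the number of variables locally, as in \cite[Section 3.1]{Ho}.

\begin{lem}\label{lem:reduce}
Let $k$ be the corank of $\Lt$, and let $\max\{k,1\}\le r\le d$. Every point of $\Lt$ is the image of a critical point of a real local parametrization with $r$ phase variables.
\end{lem}

\begin{proof}
Proposition \ref{prop:pencil}, applied to the tautological lift, gives such a parametrization $\varphi$ with $d$ variables. Let $p$ be the critical point in question. At a representative of $p$, the kernel of $\partial_\theta^2\varphi^\bullet$ is $T\Cc_\varphi^\bullet\cap\ker dx$, so it has dimension at most $k$. After an orthogonal change of $\theta=(\theta',\theta'')\in\RR^r\times\RR^{d-r}$, this Hessian is diagonal and its $\theta''$-block is invertible. If $\rho_\psi(p)=0$, then $\theta$ lies in the kernel by homogeneity, so $\theta''=0$.

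Hence we can use the coordinates \eqref{eq:chart} near $p$, with $v=\theta''/\jap{\theta'}$, and write $\varphi=\jap x\jap{\theta'}F(x,\theta',v)$ with $F$ smooth up to the boundary. At $p$ we have $\nabla_vF=0$, and $\partial_v^2F$ is invertible. By the implicit function theorem, $\nabla_vF=0$ has a local solution $v=U(x,\theta')$, smooth on an open subset of $X_r$. Put $\phi=\jap x\jap{\theta'}F(x,\theta',U)$. Each $\phi^\bullet$ is the value of $\varphi^\bullet$ at its non-degenerate critical point in $\theta''$. This elimination preserves non-degeneracy and the parametrized Lagrangian.
\end{proof}

\subsection{Changes of phase function}\label{subs:change}

We begin with two phase functions which have the same critical set.

\begin{lem}\label{lem:moser}
Let $\phi_0,\phi_1$ be local parametrizations on the same open set, with the same critical set $\Ct$ and with $\lambda^\bullet_{\phi_0}=\lambda^\bullet_{\phi_1}$ on $\Cc^\bullet$. Each $p\in\Ct$ has a neighbourhood $W$ with the following property. For every $a_0\in\SG^m$ supported in $W$ there is $a_1\in\SG^m$, classical if $a_0$ is, such that
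\[
\supp a_1\subset\supp a_0,\qquad I_{\phi_0}(a_0)-I_{\phi_1}(a_1)\in\Sw(\RR^d).
\]
\end{lem}

\begin{proof}
In adapted coordinates at $p$, put
\[
\phi_t=(1-t)\phi_0+t\phi_1+it(1-t)\mu|w|^2,\qquad0\le t\le1.
\]
On $\Cc^\bullet$ the differentials of $\phi_t^\bullet$ do not depend on $t$, and by \eqref{eq:euler} neither do the values. Each $\phi_t$ is non-degenerate at $p$, by hypothesis for $t=0,1$ and by Lemma \ref{lem:nondeg}(2) otherwise. Choose $W$ so small that, for all $t$, the function $\phi_t$ is a phase function on $W$ and its matrix $M$ in \eqref{eq:M} is invertible there.

Apply \eqref{eq:div2} to $\mu^{-1}\partial_t\phi_t$, and eliminate $w$ by means of \eqref{eq:M}. This gives
\[
\partial_t\phi_t=\sum b_{jl}\,\partial_{\theta_j}\phi_t\,\partial_{\theta_l}\phi_t+b_0,
\]
where $b_{jl}$ and $b_0$ are classical of orders $(-1,1)$ and $(0,0)$ on $W$, and smooth in $t$. For a smooth family $a_t$ supported in $\supp a_0$, two integrations by parts yield
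\[
\frac d{dt}I_{\phi_t}(a_t)=I_{\phi_t}(\partial_ta_t+c_ta_t+R_ta_t),
\]
where
\[
c_t=ib_0-\sum b_{jl}\,\partial_{\theta_j}\partial_{\theta_l}\phi_t,\qquad R_ta=-i\sum\partial_{\theta_j}\partial_{\theta_l}(b_{jl}a).
\]
Here $c_t\in\Sm(W)$, and $R_t$ lowers orders by $(1,1)$. We solve the ordinary differential equations
\[
(\partial_t+c_t)a_t^{(0)}=0,\qquad(\partial_t+c_t)a_t^{(n)}=-R_ta_t^{(n-1)}\quad(n\ge1),
\]
with initial values $a_0$ and $0$ respectively. Then $a_t^{(n)}$ has order $m-(n,n)$, is supported in $\supp a_0$, and is classical if $a_0$ is. Let $a_1\sim\sum_na_1^{(n)}$ be an asymptotic sum supported in $\supp a_0$. For every $N$,
\[
I_{\phi_1}(a_1)-I_{\phi_0}(a_0)=I_{\phi_1}\Big(a_1-\sum_{n\le N}a_1^{(n)}\Big)+\int_0^1I_{\phi_t}(R_ta_t^{(N)})\,dt.
\]
The amplitudes on the right have order $m-(N+1,N+1)$, and $\im\phi_t\ge0$. As $N$ is arbitrary, the left-hand side is a Schwartz function.
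\end{proof}

In the rest of this subsection, $\varphi_1(x,\theta)$ and $\varphi_2(x,\eta)$ are arbitrary local parametrizations, with $s_1$ and $s_2$ phase variables. We fix critical points $p_1$ and $p_2$ with the same image in $\Lt$.

\begin{lem}\label{lem:transition}
The maps $\Ct_{\varphi_j}\to\Lt$ are local homeomorphisms. Near $p_1$ there is an $\RR^{s_2}$-valued classical symbol $E$ of order $(0,1)$ such that
\[
(x,E^\bullet(x,\theta))=(\lambda^\bullet_{\varphi_2})^{-1}\lambda^\bullet_{\varphi_1}(x,\theta)\quad\text{on }\Cc^\bullet_{\varphi_1}.
\]
\end{lem}

\begin{proof}
Put $\Xi_j=\re\nabla_x\varphi_j$. The quotient $\jap{\Xi_1}/\jap\theta=(\rho_\psi^2+|\rho_\psi\Xi_1|^2)^{1/2}$ is smooth and positive near $p_1$, because $\rho_\psi\Xi_1\ne0$ at $p_1$ if $\rho_\psi(p_1)=0$. The same holds for $\jap{\Xi_2}/\jap\eta$ near $p_2$. Hence $(x,\Xi_j)$ extends near $p_j$ to a smooth map $\ell_j$ into $X_d$. This map preserves $\rho_e$ and pulls $\rho_\psi$ back to a positive multiple of $\rho_\psi$.

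Take adapted coordinates $(z_j,w_j)$ at $p_j$ and $(z,w)$ at the common image, and set $Z_j(z_j)=z(\ell_j(z_j,0))$. The Jacobian of $Z_j$ at $p_j$ is block triangular. Its $y$-block is invertible, since $\lambda^\bullet_{\varphi_j}$ is a diffeomorphism which commutes with the dilations. So $Z_j$ is a local diffeomorphism of manifolds with corners. On the boundary it represents the map $\Ct_{\varphi_j}\to\Lt$, which proves the first assertion. For the second, we evaluate the smooth function $\eta/\jap{\Xi_2}$ at $(Z_2^{-1}Z_1(z_1),0)$ and let $E$ be the product of the result with $\jap{\Xi_1}$.
\end{proof}

\begin{prop}\label{prop:change}
For every neighbourhood $W_2$ of $p_2$ there is a neighbourhood $W_1$ of $p_1$ with the following property. For every $a_1\in\SG^{m(s_1)}$ supported in $W_1$ there is $a_2\in\SG^{m(s_2)}$ supported in $W_2$, classical if $a_1$ is, such that $I_{\varphi_1}(a_1)-I_{\varphi_2}(a_2)\in\Sw(\RR^d)$.
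\end{prop}

\begin{proof}
Let $E(x,\theta)$ be as in Lemma \ref{lem:transition}, and let $\Theta(x,\eta)$ be the corresponding symbol with the indices exchanged. Put
\[
v_1=(\eta-E)/\jap\theta,\qquad v_2=(\theta-\Theta)/\jap\eta.
\]
By \eqref{eq:chart}, the map $(x,\theta,v_1)$ identifies a neighbourhood of a point $p\in X_{s_1+s_2}$ with a neighbourhood of $(p_1,0)$ in $X_{s_1}\times\RR^{s_2}$. Likewise $(x,\eta,v_2)$ identifies a neighbourhood of the same point $p$ with one of $(p_2,0)$. Near $p$ consider
\[
\Psi_1=\varphi_1+i\jap x\jap\theta|v_1|^2,\qquad\Psi_2=\varphi_2+i\jap x\jap\eta|v_2|^2.
\]
Each $\Psi_j$ arises from $\varphi_j$ by adding a non-degenerate quadratic form in new variables, and so is a local parametrization. Both have the critical set
\[
\{(x,\theta,\eta)\colon(x,\theta)\in\Cc^\bullet_{\varphi_1},\ (x,\eta)\in\Cc^\bullet_{\varphi_2},\ \lambda^\bullet_{\varphi_1}(x,\theta)=\lambda^\bullet_{\varphi_2}(x,\eta)\},
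\]
and they map it to $\Lambda^\bullet$ in the same way. Thus Lemma \ref{lem:moser} applies to them.

If $A\in\SG^{m(s_1+s_2)}$ is supported near $p$, integration in $\eta$ gives $I_{\Psi_1}(A)=I_{\varphi_1}(a)$, where, with $\mu=\jap x\jap\theta$,
\[
a=\jap\theta^{s_2}\int e^{-\mu|v_1|^2}A\,dv_1=\jap\theta^{s_2}(\pi/\mu)^{s_2/2}\,\big(e^{t\Delta_{v_1}}A\big)\big|_{v_1=0,\ t=1/(4\mu)}.
\]
The heat flow of a compactly supported smooth function is smooth in $t\ge0$. Hence $a\in\SG^{m(s_1)}$, and $a$ is classical if $A$ is. The analogous statement holds for $\Psi_2$.

Given $a_1$, take $A_1=\jap\theta^{-s_2}(\mu/\pi)^{s_2/2}\chi(v_1)a_1$, where $\chi$ has small support and equals $1$ near $0$. Since $e^{t\Delta}\chi(0)-1$ vanishes to infinite order at $t=0$, we have $I_{\varphi_1}(a_1)=I_{\Psi_1}(A_1)$ modulo $\Sw$. By Lemma \ref{lem:moser}, this equals $I_{\Psi_2}(A_2)$ modulo $\Sw$, with $\supp A_2\subset\supp A_1$. Integration in $\theta$ now gives $a_2$. It is supported in $W_2$ if $W_1$ and $\supp\chi$ are small enough.
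\end{proof}

\subsection{An oscillatory integral with flat phase}\label{subs:flat}

Fix $\gamma\in\Sm(\RR)$ such that $\gamma=0$ on $(-\infty,0]$, $\gamma'>0$ on $(0,\infty)$, and
\[
\gamma(t)=e^{-(\log t)^2}\quad\text{for small }t>0.
\]
Given a real function $h\in\Sm(X_s)$, define $\kappa\in\Sm(X_s)$ by
\begin{equation}\label{eq:kappa}
\kappa=e^{-1/h}\ \text{ where }h>0,\qquad\kappa=0\ \text{ where }h\le0.
\end{equation}
Differentiating the integral below costs powers of $\log\mu$. The function $\gamma$ has been chosen so that the interval on which the integrand does not oscillate is shorter than any negative power of $\log\mu$.

\begin{lem}\label{lem:flat}
Let $a$ be a smooth function of $t\in[0,2]$ with values in $\SG^m(\RR^d\times\RR^s)$, vanishing near $t=2$. Then
\[
\int_0^2e^{\pm i\mu(\gamma(t)+\kappa t)}\,a\,dt\in\SG^m(\RR^d\times\RR^s).
\]
\end{lem}

\begin{proof}
We may assume that $m=(0,0)$ and that the sign is $+$. Put
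\[
\Psi=\mu(\gamma(t)+\kappa t),\qquad T=t\partial_t\Psi,\qquad L=1+\log\mu.
\]
For some $c>0$ we have $t\gamma'\ge c\gamma$ on $[0,2]$ and $T\ge c\Psi\ge0$. Let $\mathcal A^\nu$ be the set of smooth functions $b(x,\theta,t)$ such that every product of components of $D$ and of $t\partial_t$, applied to $b$, is $O(L^N(1+T)^\nu)$ for some $N$ depending on the product. Then $a\in\mathcal A^0$ and $\mathcal A^\nu\mathcal A^{\nu'}\subset\mathcal A^{\nu+\nu'}$.

We claim that $\Psi\in\mathcal A^1$. Let $f$ be either $\gamma$ or $\kappa$. Each of the derivatives in question of $f$ is $O(f(1+|\log f|)^N)$ for some $N$, and vanishes where $f=0$. Where $f\ge\mu^{-2}$, this bound is $O(fL^N)$. Where $f<\mu^{-2}$, it is $O(f^{1/2})=O(\mu^{-1})$. The derivatives of $\mu$ are $O(\mu)$. Hence those of $\Psi$ are $O(L^N(1+\Psi))$, as claimed. It follows that $T\in\mathcal A^1$ and $(1+T)^{-1}\in\mathcal A^{-1}$.

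A product of $n$ components of $D$ therefore takes our integral to $\int_0^2e^{i\Psi}b\,dt$, with $b\in\mathcal A^n$ vanishing near $t=2$. Since $(1-it\partial_t)e^{i\Psi}=(1+T)e^{i\Psi}$, integration by parts gives
\[
\int_0^2e^{i\Psi}b\,dt=\int_0^2e^{i\Psi}\,(1+i+it\partial_t)\frac b{1+T}\,dt.
\]
There is no boundary term at $t=0$, because of the factor $t$. After $n+1$ such steps the amplitude lies in $\mathcal A^{-1}$. For large $\mu$, the number $t_\mu=\exp(-\sqrt{(\log\mu)/2})$ satisfies $\gamma(t_\mu)=\mu^{-1/2}$. So the integral is bounded by
\[
CL^N\int_0^2\frac{dt}{1+\mu\gamma(t)}\le CL^N(t_\mu+2\mu^{-1/2}),
\]
which tends to $0$ as $\mu\to\infty$.
\end{proof}

\section{Global parametrization of $\SG$-Lagrangians}\label{sec:main}

We can now prove the main results. The first one retains non-degeneracy and allows an imaginary part.

\begin{thm}\label{thm:complex}
Every $\SG$-Lagrangian $\Lt$ has a global parametrization $\varphi\in\SG^{1,1}_\cl(\RR^d\times\RR^d)$, with $\im\varphi\ge0$, such that $\Ct_\varphi=\Lt$ and $\lambda^\bullet_\varphi$ is the identity on $\Lambda^\bullet$. More generally, the following hold.
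\begin{enumerate}
\item A global parametrization with $s$ phase variables exists if and only if $\Lt$ has a lift to $X_s$. Every lift is the critical set of a global parametrization, which can be chosen real near any given finite subset of the lift.
\item For every global parametrization $\varphi$ with $s$ phase variables and every $m\in\RR^2$,
\[
I^m(\Lt)=I_\varphi\big(\SG^{m(s)}\big)+\Sw(\RR^d),\qquad I^m_\cl(\Lt)=I_\varphi\big(\SG_\cl^{m(s)}\big)+\Sw(\RR^d).
\]
\end{enumerate}
\end{thm}

\begin{proof}
The critical set of a global parametrization is a lift, with $\Xi=\re\nabla_x\varphi$. Conversely, given a lift, $\varphi_0+iq$ is a global parametrization by Proposition \ref{prop:pencil}. The tautological lift gives the opening assertion.

Let distinct points $p_1,\dots,p_N\in\Ct$ be given. By Proposition \ref{prop:pencil} there are real numbers $\zeta_j$ and disjoint neighbourhoods $W_j$ of $p_j$ such that $\varphi_{\zeta_j}$ is a local parametrization on $W_j$, with critical set $\Ct\cap W_j$. Take smooth functions $0\le\omega_j\le1$, supported in $W_j$ and equal to $1$ near $p_j$. Put
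\[
\zeta=\sum\omega_j\zeta_j+i\Big(1-\sum\omega_j\Big),\qquad\varphi=\varphi_0+\zeta q.
\]
This function is real near each $p_j$ and satisfies \eqref{eq:jet}. At a point $p\in\Ct$, the Hessian of $\varphi^\bullet$ is that of $\varphi^\bullet_{\zeta(p)}$, so $\varphi$ is non-degenerate there. At a boundary point outside $\Ct$ where $\im\varphi^\bullet=0$, some $\omega_j$ takes its maximum value $1$. There $d\omega_j^\bullet=0$, and hence $\nabla_\theta\varphi^\bullet=\nabla_\theta\varphi^\bullet_{\zeta_j}\ne0$. Thus $\Ct_\varphi=\Ct$, and $\varphi$ is a phase function for the same reason as in Proposition \ref{prop:pencil}. This proves (1).

For (2), let $I_\phi(b)$ be one of the integrals defining an element of $I^m(\Lt)$. Each point of the compact set $\supp b\cap\Ct_\phi$ has the same image as some critical point of $\varphi$. A partition of unity, Proposition \ref{prop:change} and \eqref{eq:nonstat} then show that $I_\phi(b)\in I_\varphi(\SG^{m(s)})+\Sw$. For the reverse inclusion we exchange the roles of $\phi$ and $\varphi$, using the real local parametrizations of Proposition \ref{prop:pencil}. Both arguments preserve classical amplitudes.
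\end{proof}

The second result stays within the real phase functions and tempered oscillatory integrals of \cite{CS13,CS}.

\begin{thm}\label{thm:real}
Let $\Lt$ be an $\SG$-Lagrangian of corank $k$. Let $r=d$, or let $r$ be any integer with $\max\{k,2\}\le r\le d$. Then there is a real phase function $\Phi\in\SG^{1,1}_\cl(\RR^d\times\RR^{r+1})$ with the following properties.
\begin{enumerate}
\item $\Lt_\Phi=\Lt$.
\item Every point of $\Lt$ is the image of a critical point near which $\Phi$ does not depend on the last variable and is a local parametrization in the others.
\item For every $m\in\RR^2$,
\[
I^m(\Lt)=\big\{I_\Phi(a)\colon a\in\SG^{m(r)-(0,1)}(\RR^d\times\RR^{r+1})\big\}.
\]
Every element of $I^m_\cl(\Lt)$ is obtained from a classical amplitude.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: local parametrizations with disjoint domains.} By Lemmas \ref{lem:reduce} and \ref{lem:transition} and compactness, there are finitely many real local parametrizations $\phi_j$ on open sets $V_j\subset X_r$, and open sets $V_j'\Subset V_j$, such that the images of the critical points in the $V_j'$ cover $\Lt$.

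We may take the $V_j$ pairwise disjoint. If $d=1$, then $\Lt$ is finite, and we use small neighbourhoods of the points of the tautological lift. If $d\ge2$, then $r\ge2$. Choosing the domains small from the start, we have $V_j\subset\BB^d\times\overline{\Gamma_j}$, where $\Gamma_j$ is the image of $[0,\infty)^r$ under an invertible affine map. Narrow simplicial cones around distinct directions, with their vertices moved out along these directions, have disjoint closures in $\BB^r$. An affine change of $\theta$ in each $\phi_j$ carries the $\Gamma_j$ onto such cones.

Put $V=\bigcup V_j$ and $V'=\bigcup V'_j$. After shrinking the $V_j$ slightly, there is a real symbol $\phi\in\SG^{1,1}_\cl(\RR^d\times\RR^r)$ equal to $\phi_j$ on $V_j$. It may have unwanted critical points outside $V$, which the additional variable will remove.

\emph{Step 2: definition of $\Phi$.} We denote points of $X_r$ by $p$. Choose $\beta\in\Sm(X_r)$ with $0\le\beta\le1$, equal to $1$ on $V'$ and supported in $V$. Choose $h\in\Sm(X_r)$ negative on $\supp\beta$ and positive outside $V$, and define $\kappa$ by \eqref{eq:kappa}. Then $\kappa\beta=0$, and $K=\{\kappa=0\}$ is a compact subset of $V$. On $X_r\times\RR$ put
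\[
G(p,v)=\gamma(v-\beta(p))-\gamma(-v-\beta(p))+\kappa(p)v.
\]
This function is smooth, and $\partial_vG\ge0$. The zero set of $\partial_vG$ is
\[
Z=\{(p,v)\colon p\in K,\ |v|\le\beta(p)\},
\]
and $G$ vanishes to infinite order on $Z$.

Let $\chi\in\Sm_c((-4,4))$ equal $1$ on $[-3,3]$. Let $\ell\in\Sm(\RR)$ vanish on $[-2,2]$, with $\ell'>0$ elsewhere and $\ell(v)=v$ for $|v|\ge4$. Put
\[
F(p,v)=\chi(v)\big(\mu^{-1}\phi+G\big)+A\,\ell(v).
\]
We fix $A>0$ so large that $\partial_vF>0$ for $|v|\ge3$. For $|v|\le3$ we have $\partial_vF=\partial_vG+A\ell'$. So the zero set of $\partial_vF$ is $Z$. Now define
\[
\Phi(x,\theta,\tau)=\jap x\jap\theta\,F\big(x,\theta,\tau/\jap\theta\big).
\]
By \eqref{eq:chart}, this is a classical symbol of order $(1,1)$ away from the two points at infinity of the $\tau$-axis. Near those points it equals $A\jap x\tau$. Hence $\Phi\in\SG^{1,1}_\cl(\RR^d\times\RR^{r+1})$.

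Since $\partial_\tau\Phi=\jap x\,\partial_vF$, all critical points lie in $Z$. For $|v|\le2$ we have $\Phi=\phi+\mu G$, so $d\Phi^\bullet=d\phi^\bullet$ at the boundary points belonging to $Z$. Therefore
\[
\Ct_\Phi=\{(p,v)\colon p\in\Ct_\phi\cap K,\ |v|\le\beta(p)\},
\]
and $(p,v)$ has the same image as $p$. As $V'\subset K\subset V$, it follows that $\Phi$ is a phase function and that (1) holds. Assertion (2) holds because $\Phi=\phi$ on $V'\times(-1,1)$.

\emph{Step 3: every $I_\Phi(a)$ is Lagrangian.} Let $a$ have order $m(r)-(0,1)$. By \eqref{eq:nonstat} we may assume that it is supported in $V\times(-2,2)$. Integration in $\tau=\jap\theta v$ gives $I_\Phi(a)=I_\phi(b)$, where $b=\jap\theta\int e^{i\mu G}a\,dv$ is supported in $V$. Because $\kappa\beta=0$, we have $G=0$ for $|v|\le\beta$, and $G=\pm(\gamma(t)+\kappa t)$ for $v=\pm(\beta+t)$, $t\ge0$. Thus
\[
\frac b{\jap\theta}=\beta\int_{-1}^1a(p,\beta t)\,dt+\sum_\pm\int_0^2e^{\pm i\mu(\gamma(t)+\kappa t)}\,a\big(p,\pm(\beta+t)\big)\,dt.
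\]
The first term is a symbol of the same order as $a$. So are the other two, by Lemma \ref{lem:flat}. Hence $b\in\SG^{m(r)}$, and $I_\phi(b)=\sum_jI_{\phi_j}(b|_{V_j})$ belongs to $I^m(\Lt)$.

\emph{Step 4: every Lagrangian distribution is obtained.} Let $u\in I^m(\Lt)$. A partition of unity, Proposition \ref{prop:change} and \eqref{eq:nonstat} give $u=I_\phi(b)+u_0$, with $u_0\in\Sw(\RR^d)$ and with $b\in\SG^{m(r)}$ supported in $V'$. If $u\in I^m_\cl(\Lt)$, then $b$ is classical. Choose $\chi_1\in\Sm_c((-1,1))$ and $\chi_2\in\Sm_c(\RR^{r+1})$, each with integral $1$, and put
\[
a=\jap\theta^{-1}\chi_1(\tau/\jap\theta)\,b(x,\theta)+e^{-i\Phi}\chi_2(\theta,\tau)\,u_0(x).
\]
The second term is a Schwartz function. So $a$ has the required order, it is classical if $b$ is, and $I_\Phi(a)=u$.
\end{proof}

\begin{rem}
The equality in (3) concerns general $\SG$-amplitudes. We do not assert that $I_\Phi(a)$ lies in $I^m_\cl(\Lt)$ for every classical $a$, since the integrals in Lemma \ref{lem:flat} need not be classical symbols.
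\end{rem}

Finally we show that the numbers of variables are optimal, and that the two theorems cannot be merged. The examples have $\Lambda^e=\Lambda^{\psi e}=\emptyset$, and are $\SG$-Lagrangians in the sense of \cite{CS} as well.

\begin{thm}\label{thm:sharp}
Let $d\ge1$.
\begin{enumerate}
\item If $k=d$ or $2\le k<d$, there is an $\SG$-Lagrangian of corank $k$ which is not equal to $\Lt_\varphi$ for any real phase function $\varphi$ on $X_s$ with $s\le k$. For $k=d$, it is not equal to $\Lt_\varphi$ for any complex phase function with $s<d$ either.
\item There are an $\SG$-Lagrangian $\Lt$ and a point $p\in\Lt$ with the following property. For every $s$, every real phase function $\varphi$ on $X_s$ with $\Lt_\varphi=\Lt$ is degenerate at all critical points with image $p$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the notation and results of the Appendix.

(1) Suppose first that $k=d$. Let $H>0$ be smooth and homogeneous of degree $1$ on $\RR^d\setminus0$, with $H(\xi)=\xi_1$ on an open cone $\Gamma$ containing the unit vector $e_1$. Put
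\begin{equation}\label{eq:example}
\Lambda^\psi=\{(-j\nabla H(\xi),\xi)\colon\xi\ne0,\ j=1,2\}.
\end{equation}
On the $j$-th piece $x\cdot\xi=-jH(\xi)<0$. So the two pieces are disjoint conic Lagrangians. For $\xi\in\Gamma$ they are given by $x=-je_1$, so the corank is $d$.

Suppose that $\Lt_\varphi=\Lt$, and put $f=\varphi^\psi$. The two maps $\theta\mapsto\re\nabla_xf(-je_1,\theta)$ take every value in $\Gamma$. By Sard's theorem they have a common regular value $\xi_0\in\Gamma$. In particular $s\ge d$.

Now let $\varphi$ be real and $s=d$. Condition \eqref{eq:ends} holds by Lemma \ref{lem:ends}. Since $x\cdot\xi<0$ on $\Lambda^\psi$, the origin is not in the front, and $g=|x|^2$ has no active points. By Lemma \ref{lem:morse}, $P$ is homotopy equivalent to $P_0$. This is a compact submanifold of codimension zero of $\SSS^{d-1}$, so the reduced homology group $\widetilde H_{d-1}(P)$ has rank at most $1$.

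Next take $g=g_{\xi_0}$. There are active points over both $x=-e_1$ and $x=-2e_1$, and no others. At each of them $\partial_x\partial_\theta f$ is invertible, so $f$ is non-degenerate. By Lemma \ref{lem:hessian}, the point is a non-degenerate critical point of $g|_{\partial P}$. Nearby, $\{\nabla_\theta f=0\}$ is a $d$-dimensional manifold on which $x=-je_1$, so it is open in $\{-je_1\}\times\RR^d$. Hence $g$ is constant on a $(d-1)$-dimensional submanifold of $\partial P$ through the point. As $\dim\partial P=2d-2$, the index is $d-1$.

The active points have $g<0$. The remaining critical points of $g|_{\partial P}$ lie over points $(x,-\xi_0)\in\Lambda^\psi$, where $g>0$, or over the minimum of $g$. Lemma \ref{lem:morse} now shows that $P$ is obtained, up to homotopy, from a contractible space by attaching at least two cells, all of dimension $d-1$. So $\widetilde H_{d-1}(P)$ has rank at least $2$, which is a contradiction.

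Suppose next that $2\le k<d$. Let $\Lambda'$ be the example \eqref{eq:example} over $\RR^k$, with front contained in $\{|y|<R\}$. For $x=(x',x'')\in\RR^{k-1}\times\RR^{d-k+1}$ with $x''\ne0$, put $Q(x)=(x',|x''|-2R)$. Define
\[
\Lambda^\psi=\{(x,{}^tQ'(x)\eta)\colon(Q(x),\eta)\in\Lambda'\}.
\]
Locally this is the product of $\Lambda'$ with a zero section. So it is a conic Lagrangian of corank $k$, and its front is compact. Let $\nu\colon\RR\to(0,\infty)$ be a diffeomorphism with $\nu(t)=t+2R$ for $t\ge-R$. If $\varphi$ is real and $\Lt_\varphi=\Lt$, put
\[
f(y,\theta)=\varphi^\psi\big((y_1,\dots,y_{k-1},\nu(y_k),0,\dots,0),\theta\big).
\]
Then $df\ne0$ and $\Lambda_f=\Lambda'$. The fibres $P_y$ with $|y|\ge R$ are all diffeomorphic, since this set is connected and misses the front. By Lemma \ref{lem:ends} they are contractible. Thus $f$ satisfies \eqref{eq:ends}, and the preceding argument, with $k$ in place of $d$, gives $s>k$.

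(2) For $d=1$ take $\Lambda^\psi=\{0\}\times(0,\infty)$ and $\xi_0=1$. For $d\ge2$ let $(\eta,w)\in\RR^{d-1}\times\RR$ range over the unit sphere, let $t>0$, and define $\Lambda^\psi$ by
\[
\xi=t(\eta,1),\qquad x'=(10w^3-3w)\eta,\qquad x_d=w^3-2w^5-x'\cdot\eta.
\]
Using $\eta\cdot d\eta=-w\,dw$, we find $\xi\cdot dx=0$. The map is an immersion, because $\eta$ is a coordinate where $w\ne0$, while $dx'=-3\eta\,dw\ne0$ where $w=0$. If $(\eta,w)$ and $(\eta,-w)$ had the same image with $w\ne0$, we would have $w^2=1/2$ and $x'=0$. But $w^2=1/2$ gives $x'=2w\eta\ne0$. So $\Lambda^\psi$ is embedded. Take $\xi_0=(\eta_0,1)$ with $|\eta_0|^2=1/2$.

In all dimensions, $\Lambda^\psi$ has points with $\xi=\xi_0$. At each of them $x\cdot\xi_0=0$, and $\Lambda^\psi$ is locally a graph over $\xi$. Let $p$ be the class of one such point. There are no points with $\xi=-e_d$.

Let $\varphi$ be real with $\Lt_\varphi=\Lt$, and put $f=\varphi^\psi$. The function $g_{-e_d}$ has no active points, so $P$ is contractible by Lemmas \ref{lem:ends} and \ref{lem:morse}. All active points of $g=g_{\xi_0}$ lie on the level $0$. For small $\eps>0$, both $P^{-\eps}$ and $P^\eps$ are therefore contractible, and $H_*(P^\eps,P^{-\eps})=0$. If $\varphi$ were non-degenerate at a critical point with image $p$, Lemmas \ref{lem:hessian} and \ref{lem:morse}(3) would show that this homology is non-zero.
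\end{proof}

\appendix

\section{Morse theory for real phase functions}

Let $f(x,\theta)$ be real, smooth and homogeneous of degree $1$ in $\theta$ on $\RR^n\times(\RR^s\setminus0)$, with $df\ne0$. We do not assume non-degeneracy. Put
\[
\Lambda_f=\{(x,\nabla_xf)\colon\nabla_\theta f=0\},\qquad P=\{(x,\omega)\in\RR^n\times\SSS^{s-1}\colon f(x,\omega)\ge0\}.
\]
The \emph{front} is the projection of $\Lambda_f$ to $\RR^n$. By Euler's identity, $P$ is a manifold with boundary. Outside the front, $0$ is a regular value of $f(x,\cdot)|_{\SSS^{s-1}}$, so there $P\to\RR^n$ is a locally trivial fibration. We write $P_x$ for the fibres, and consider the condition
\begin{equation}\label{eq:ends}
\text{the front lies in }\{|x|<R\},\text{ and }P_x\text{ is contractible for }|x|\ge R.
\end{equation}

\begin{lem}\label{lem:ends}
Let $\varphi$ be a real phase function on $X_s$ with $\Lambda^e_\varphi=\Lambda^{\psi e}_\varphi=\emptyset$. Then $f=\varphi^\psi$ satisfies \eqref{eq:ends} for large $R$.
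\end{lem}

\begin{proof}
The smooth function $\jap x^{-1}\nabla_\theta\varphi$ has no zeros on $\SSS^{d-1}\times\BB^s$. Hence $|\nabla_\theta\varphi|\ge c\jap x$ for $|x|\ge R$, if $R$ is large, and such points $x$ are not in the front. Fix one of them. The vector field $\nabla_\theta\varphi/|\nabla_\theta\varphi|^2$ on $\RR^s$ is bounded, hence complete. Its flow gives a deformation retraction of $\RR^s$ onto any superlevel set of $\varphi(x,\cdot)$. So these sets are contractible.

Put $f(x,0)=0$, and choose $M$ with $|\varphi(x,\cdot)-f(x,\cdot)|\le M$. Then
\[
\{f(x,\cdot)\ge2M+1\}\subset\{\varphi(x,\cdot)\ge M+1\}\subset\{f(x,\cdot)\ge1\}.
\]
The composite inclusion is a homotopy equivalence by homogeneity, and it factors through a contractible set. Thus $\{f(x,\cdot)\ge1\}$ is contractible. This set is homotopy equivalent to the interior of $P_x$, and hence to $P_x$.
\end{proof}

Let $g$ be a smooth convex function on $\RR^n$ which tends to $+\infty$ at infinity and has a single critical point $b$, lying outside the front. We regard $g$ as a function on $P$ and put $P^c=P\cap\{g\le c\}$. A point $(x,\omega)\in\partial P$ is \emph{active} if $dg=\sigma\,df$ there with $\sigma>0$. Equivalently, $\nabla_\theta f=0$ and $\nabla_xf=\nabla g$ at $(x,\sigma\omega)$.

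\begin{lem}\label{lem:morse}
Let $c>g(b)$.
\begin{enumerate}
\item If $c$ is close to $g(b)$, then $P^c$ is homotopy equivalent to $P_b$.
\item If $c<c'\le\infty$ and no active point satisfies $c\le g\le c'$, then $P^c$ is a deformation retract of $P^{c'}$.
\item If some active point on the level $c$ is a non-degenerate critical point of $g|_{\partial P}$, then $H_*(P^{c+\eps},P^{c-\eps})\ne0$ for small $\eps>0$.
\item If all critical points of $g|_{\partial P}$ on the level $c$ are active and non-degenerate, then for small $\eps>0$ the set $P^{c+\eps}$ is obtained from $P^{c-\eps}$, up to homotopy, by attaching one cell for each of them, of dimension equal to its index.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $P^c$ is a trivial bundle over a convex set. For (2), at each point of $P$ with $c\le g\le c'$ there is a tangent vector $Y$ with $Yg=-1$ which, at boundary points, also satisfies $Yf>0$. A partition of unity gives a vector field with these properties. Its flow provides the retraction, since $g$ is proper.

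In (3), let $\nu$ be the index. By the Morse lemma on $\partial P$, there are coordinates near the point in which $P=\{t\ge0\}$ and $g=c+t-|y_-|^2+|y_+|^2$, with $y_-\in\RR^\nu$. For small $\eps$, the sets
\[
D_-=\{t=0,\ y_+=0,\ |y_-|^2\le\eps\},\qquad D_+=\{y_-=0,\ t\ge0,\ t+|y_+|^2\le\eps\}
\]
are compact subsets of the chart. Consider
\begin{multline*}
H_\nu(D_-,\partial D_-)\to H_\nu(P^{c+\eps},P^{c-\eps})\\
\to H_\nu(P^{c+\eps},P^{c+\eps}\setminus D_+)\to H_\nu(\RR^\nu,\RR^\nu\setminus0).
\end{multline*}
The first two maps come from inclusions. The last is excision to the chart, followed by the projection $y_-$. The composite is an isomorphism, so the second group is non-zero, whatever the other critical points are.

Statement (4) is classical Morse theory on manifolds with boundary. See Laudenbach \cite{Lau}, where active points are called points of type $N$.
\end{proof}

Assume now \eqref{eq:ends}. Choose a smooth function $\vartheta$ which vanishes on $[0,R]$, with $\vartheta''>0$ on $(R,\infty)$ and $\vartheta'\to\infty$. For $\xi\ne0$ put
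\[
g_\xi(x)=x\cdot\xi+\vartheta(|x|).
\]
This is a function of the kind considered above. Its minimum $b$ satisfies $|b|>R$ and $g_\xi(b)<0$, and so $P_b$ is contractible. Near the front $g_\xi=x\cdot\xi$. Hence its active points correspond to the solutions $(x,\theta)$ of $\nabla_\theta f=0$, $\nabla_xf=\xi$.

\begin{lem}\label{lem:hessian}
Let $f$ be non-degenerate at such a solution, and let $\Lambda_f$ be a smooth graph over the covariable near $(x,\xi)$. Then the corresponding critical point of $g_\xi|_{\partial P}$ is non-degenerate.
\end{lem}

\begin{proof}
With $\theta=\sigma\omega$, the Lagrange function of this constrained critical point is $\sigma f(x,\omega)-x\cdot\xi=f(x,\theta)-x\cdot\xi$. So we must show that the full Hessian $f''$ is invertible. A vector $v$ in its kernel is tangent to the manifold $\{\nabla_\theta f=0\}$, and its image in $T\Lambda_f$ has zero $\xi$-component. By the graph condition, $dx(v)=0$. Non-degeneracy says that $f''$ is injective on $\{0\}\times\RR^s$, so $v=0$.
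\end{proof}

\begin{thebibliography}{ACGK}

\bibitem[ACGK]{ACGK} M. Abouzaid, S. Courte, S. Guillermou and T. Kragh, \emph{Twisted generating functions and the nearby Lagrangian conjecture}, arXiv:2011.13178.

\bibitem[CLV]{CLV} M. Capoferri, M. Levitin and D. Vassiliev, \emph{Geometric wave propagator on Riemannian manifolds}, arXiv:1902.06982.

\bibitem[Cor95]{Cordes} H. O. Cordes, \emph{The technique of pseudodifferential operators}, Cambridge University Press, 1995.

\bibitem[CDS19]{CDS} S. Coriasco, M. Doll and R. Schulz, \emph{Lagrangian distributions on asymptotically Euclidean manifolds}, Ann. Mat. Pura Appl. \textbf{198} (2019); arXiv:1802.08816.

\bibitem[CS13]{CS13} S. Coriasco and R. Schulz, \emph{The global wave front set of tempered oscillatory integrals with inhomogeneous phase functions}, J. Fourier Anal. Appl. \textbf{19} (2013); arXiv:1207.6813.

\bibitem[CS14]{CS} S. Coriasco and R. Schulz, \emph{$\SG$-Lagrangian submanifolds and their parametrization}, arXiv:1406.1888, whose numbering we use. Published as \emph{Lagrangian submanifolds at infinity and their parametrization}, J. Symplectic Geom. \textbf{15} (2017), no. 4.

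\bibitem[CoSh]{CoSh} S. Courte and V. Shende, \emph{A topological classification of generating functions}, arXiv:2606.00687.

\bibitem[Gir90]{Gi} E. Giroux, \emph{Formes g\'en\'eratrices d'immersions lagrangiennes dans un espace cotangent}, Lecture Notes in Math. 1416, Springer, 1990, 139--145.

\bibitem[H\"or71]{Ho} L. H\"ormander, \emph{Fourier integral operators. I}, Acta Math. \textbf{127} (1971), 79--183.

\bibitem[LSV94]{LSV} A. Laptev, Yu. Safarov and D. Vassiliev, \emph{On global representation of Lagrangian distributions and solutions of hyperbolic equations}, Comm. Pure Appl. Math. \textbf{47} (1994), 1411--1456.

\bibitem[Lat91]{Lat} F. Latour, \emph{Transversales lagrangiennes, p\'eriodicit\'e de Bott et formes g\'en\'eratrices pour une immersion lagrangienne dans un cotangent}, Ann. Sci. \'Ecole Norm. Sup. \textbf{24} (1991), 3--55.

\bibitem[Lau11]{Lau} F. Laudenbach, \emph{A Morse complex on manifolds with boundary}, Geom. Dedicata \textbf{153} (2011); arXiv:1003.5077.

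\bibitem[Lee79]{Lees} J. A. Lees, \emph{Defining Lagrangian immersions by phase functions}, Trans. Amer. Math. Soc. \textbf{250} (1979), 213--222.

\bibitem[MS75]{MS} A. Melin and J. Sj\"ostrand, \emph{Fourier integral operators with complex-valued phase functions}, Lecture Notes in Math. 459, Springer, 1975, 120--223.

\bibitem[MZ96]{MZ} R. Melrose and M. Zworski, \emph{Scattering metrics and geodesic flow at infinity}, Invent. Math. \textbf{124} (1996), 389--436.

\bibitem[Par72]{Pa} C. Parenti, \emph{Operatori pseudo-differenziali in $\RR^n$ e applicazioni}, Ann. Mat. Pura Appl. \textbf{93} (1972), 359--389.

\end{thebibliography}

\end{document}
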